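\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\def\Z{{\mathbb Z}}
\def\pa{\partial}
\def\qs{q^{\mathrm{sym}}}

\begin{document}

\begin{abstract}
We determine the least Euler characteristic of a closed symplectic $4$-manifold with fundamental group $\Z^n$ for all sufficiently large $n$. It equals $(n-1)(n-4)/2$ if $n\equiv 1,4 \pmod 8$, and $(n-2)(n-3)/2$ otherwise. In large rank, this settles the cases left open by Baldridge and Kirk, namely odd $n$ and $n\equiv 4\pmod 8$. In the latter case, the symmetric square of a surface is not a minimizer. We obtain the corresponding formula for the product of any right-angled Artin group with a free abelian group of large rank.
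\end{abstract}

\title[Symplectic four-manifolds and free abelian groups]{Symplectic four-manifolds, Euler characteristics, and free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Every finitely presented group $G$ is the fundamental group of a closed oriented $4$-manifold, and by a theorem of Gompf~\cite{Go}, this manifold can be chosen symplectic. The least Euler characteristic of a closed oriented $4$-manifold with group $G$ is the invariant $q(G)$ of Hausmann and Weinberger~\cite{HW}. Its symplectic counterpart $\qs(G)$ was studied by Kotschick~\cite{Ko} and by Baldridge and Kirk~\cite{BK1}. Both invariants are at least $2-2b_1(G)+b_2(G)$. For $G=\Z^n$, this lower bound is $(n-1)(n-4)/2$.

In smooth topology, the free abelian case was solved by Kirk and Livingston~\cite{KL}. For $n\ne 3,5$, the lower bound is attained if $\binom n2$ is even and is missed by one otherwise. Their examples use connected sums and surgeries on circles, which are not symplectic operations. For right-angled Artin groups, see Hildum~\cite{Hi}.

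In symplectic topology, the basic example is the symmetric square of a surface of genus $g$; see~\cite{Mac}. It has fundamental group $\Z^n$ with $n=2g$ and Euler characteristic $(n-2)(n-3)/2$, one more than the lower bound. Baldridge and Kirk~\cite{BK1} proved that it is a minimizer when $g\not\equiv 2\pmod 4$. The case $g\equiv 2\pmod 4$, $g>2$, remained undecided. For odd $n$, their examples exceed the lower bound by an amount that grows linearly with $n$. They return to the problem in~\cite{BK2}, and we know of no earlier construction with a sublinear gap.

We prove that for all sufficiently large $n$,
\[
\qs(\Z^n)=\begin{cases}(n-1)(n-4)/2 & \text{if } n\equiv 1,4\pmod 8,\\ (n-2)(n-3)/2 & \text{otherwise.}\end{cases}
\]
We do not optimize the range of $n$, and finitely many ranks remain open.

When a curve degenerates into two components, its symmetric square degenerates into their symmetric squares and a blow-up of their product. Our manifolds are built in a similar way, one surface at a time, with two changes. First, we avoid almost all blow-ups by a local model in which a negative intersection point cancels a positive one. Second, we replace products by surface bundles. A few loops in the fiber are null-homotopic in the final manifold, so their images under the monodromy are null-homotopic too. These images supply the missing commutation relations at no cost in Euler characteristic. The tools are Thurston's forms on bundles~\cite{Th}, Gompf's sum~\cite{Go}, and the point-pushing and bounding pair maps of Birman~\cite{Bi} and Johnson~\cite{Jo}. Monodromy was already used to impose relations in symplectic $4$-manifolds in~\cite{BK1}.

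\subsection{Organization}
Section~\ref{prelim} contains the lower bound and our conventions. In Section~\ref{mcg}, we attach mapping classes to commutators. Section~\ref{towers} constructs towers of surface bundles. In Section~\ref{monodromy}, we compute their Euler characteristics and choose the monodromy. The fundamental group is computed in Section~\ref{pione}. Section~\ref{final} contains the main result, Theorem~\ref{main}, and a comparison with smooth manifolds and complex surfaces.

\section{Preliminaries}\label{prelim}

In this section, we fix notation and collect some standard facts. We write $[a,b]=aba^{-1}b^{-1}$.

\subsection{The lower bound}
Throughout, $A$ is a fixed right-angled Artin group with $\nu$ standard generators, exactly $m$ pairs of which do not commute. The trivial group is allowed. For $n\ge\nu$, put
\[
G_n=A\times\Z^{n-\nu},\qquad \chi_n=2-2b_1(G_n)+b_2(G_n)=2-2n+\binom n2-m.
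\]
Let $\varepsilon_n=0$ if $4$ divides $\chi_n$, and let $\varepsilon_n=1$ otherwise. The following parity argument is known; compare~\cite{KL},~\cite{BK1}.

\begin{prop}\label{lower}
A closed almost complex $4$-manifold $X$ with $\pi_1(X)\cong G_n$ satisfies $\chi(X)\ge\chi_n+\varepsilon_n$.
\end{prop}

\begin{proof}
By Hopf's theorem, $H_2(X)\to H_2(G_n)$ is onto, so $\chi(X)\ge\chi_n$. Suppose that equality holds. As $H_1(X)$ is torsion-free, the two groups are free abelian of the same rank. So the map is an isomorphism, and hence $H^2(X)\cong H^2(G_n)$. The latter group is generated by products of two one-dimensional classes, and these products have square zero. Thus the intersection form is even and $8$ divides the signature $\sigma(X)$. Since $X$ is almost complex, $4$ divides $\chi(X)+\sigma(X)$. Therefore $\varepsilon_n=0$.
\end{proof}

\subsection{Symplectic surfaces}
We use the symplectic sum in the following form.

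\begin{thm}[Gompf,~\cite{Go}]\label{sum}
Let $C\subset X$ and $\Gamma\subset W$ be closed connected symplectic surfaces in closed symplectic $4$-manifolds, with the same genus and opposite self-intersections. Identify them by any orientation-preserving diffeomorphism, and cover it by any orientation-reversing isomorphism of normal bundles. The manifold obtained by gluing the complements of tubular neighborhoods is symplectic. After rescaling $W$, its form agrees with the given forms outside arbitrarily small neighborhoods of $C$ and $\Gamma$.
\end{thm}

Suppose that two symplectic surfaces meet only at the origin of a chart $(\xi,\zeta)\in\mathbb C^2$, in which they are the coordinate axes and the complex structure is compatible with the symplectic form. Their \emph{smoothing} is obtained by replacing $\xi\zeta=0$ with
\begin{equation}\label{smooth}
\xi\zeta=\epsilon\,\varphi(|\xi|^2+|\zeta|^2).
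\end{equation}
Here $\varphi\ge0$ is a non-increasing cut-off function equal to $1$ near $0$, and $\epsilon>0$ is small. The smoothing is a symplectic surface representing the sum of the two homology classes.

\subsection{Marked surfaces}
Fix $d\in\{6,7\}$. A \emph{marked surface} is a closed oriented surface $C$ together with the complement $C^\circ$ of an open disc, a base point $*\in\pa C^\circ$, and a free basis of $\pi_1(C^\circ)$ of the following kind. The basis consists of $z_1,\delta_1,\dots,z_d,\delta_d$ and of an ordered list of pairs $H=(a,b)$, called \emph{handles}, and the boundary loop is
\begin{equation}\label{word}
\pa=y_d^{-1}\cdots y_1^{-1}\,z_1\cdots z_d\prod_H c_H,\qquad y_i=\delta_i^{-1}z_i\delta_i,\quad c_H=[a,b].
\end{equation}
The pairs $(z_i,\delta_i)$ are not called handles. The identity $y_i^{-1}wz_i=[\delta_i^{-1},z_i^{-1}]\,z_i^{-1}wz_i$ turns~\eqref{word} into the usual surface word after a change of basis, so such bases exist.

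By the Dehn--Nielsen theorem~\cite{ZVC}, every automorphism of $\pi_1(C^\circ)$ fixing $\pa$ is induced by a diffeomorphism that is the identity near the boundary. For example, let $\tau_i$ send $z_i$ to $\delta_iz_i$, conjugate $z_j$ and $\delta_j$ by $\delta_i$ for $j<i$, and fix the other generators. Then $\tau_i(y_i)=\delta_iy_i$, and $\tau_i$ fixes $\pa$. The composition $\tau=\tau_d\circ\cdots\circ\tau_1$ fixes all handles and satisfies
\begin{equation}\label{tau}
\tau(z_i)=D_i\,\delta_iz_i\,D_i^{-1},\qquad \tau(y_i)=D_i\,\delta_iy_i\,D_i^{-1},\qquad D_i=\delta_d\cdots\delta_{i+1}.
\end{equation}

\section{Commutators and mapping classes}\label{mcg}

In this section, we construct mapping classes that multiply $\delta_l$ by a prescribed commutator.

\subsection{Three moves}
The following changes of basis preserve the element $\pa$ and every $y_i$.

To \emph{carry} a handle $(p,q)$ across a subword $w$ of $\pa$, use the identity
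\[
w[p,q]=[wpw^{-1},wqw^{-1}]w
\]
in either direction. This conjugates $p$ and $q$ and changes no other generator.

To \emph{rotate} $(p,q)$, replace it by $(pqp^{-1},p^{-1})$. This does not change its commutator.

Finally, suppose that $[p,q]$ is immediately preceded in $\pa$ by $z_i$ or by a handle commutator $[a,b]$. Put $\eta=z_i$ or $\eta=ba^{-1}b^{-1}$, respectively, and $w=\eta p$. To \emph{slide} $(p,q)$, replace it by $(wpw^{-1},qw^{-1})$. At the same time, replace $(z_i,\delta_i)$ by $(wz_iw^{-1},w\delta_i)$ in the first case, and $(a,b)$ by $(a,wb)$ in the second. Then $\eta$ becomes $w\eta w^{-1}$, and the new commutator is
\begin{equation}\label{slide}
[wpw^{-1},qw^{-1}]=[\eta,p][p,q].
\end{equation}

\subsection{Relators}
We use four types of commutators, which we call \emph{relators}. Each has a \emph{support}, which is a set of handles, and a recipe that produces one \emph{prepared handle} in a new basis.

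\begin{enumerate}
\item[(A)] $c_H$, with support $\{H\}$. The prepared handle is $H$.
\item[(B)] $[x,x']$, where $x$ and $x'$ are generators of handles $H$ and $H'$, and $H$ precedes $H'$. The support is $\{H,H'\}$. Rotate $H$ if $x$ is its second generator, and do the same for $H'$ and $x'$. Carry $H'$ to the position just after $H$ and slide it.
\item[(C)] $[z_i,x]$, where $x$ is a generator of a handle $H$. The support is $\{H\}$. Rotate $H$ if $x$ is its second generator, carry it to the position just after $z_i$, and slide it.
\item[(D)] $[z_i,z_j]$ with $i<j$, or $[z_i,u]$. Here $U=(u,v)$ is a given handle, $H_0$ is a given auxiliary handle preceding $U$, and the support is $\{H_0,U\}$. Carry $H_0$ to the position just after $z_j$ or $U$, respectively. Slide it, rotate it, carry it to the position just after $z_i$, and slide it again.
\end{enumerate}
In (B)--(D), the prepared handle is the one that was slid.

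\begin{defn}
Let $r$ be a relator and let $l$ be an index such that $z_l$ does not occur in $r$. Carry the prepared handle to the position just after $z_l$. Call the result $(p,q)$, and put $\kappa=[p,q]$ and $z'=\kappa^{-1}z_l\kappa$. The automorphism $\alpha_{l,r}$ is given in the new basis by
\[
z_l\mapsto z',\qquad \delta_l\mapsto\kappa^{-1}\delta_l,\qquad p\mapsto z'^{-1}pz',\qquad q\mapsto z'^{-1}qz',
\]
with all other generators fixed.
\end{defn}

This automorphism fixes $z_l\kappa$ and $y_l$, and hence $\pa$. It is a product of Dehn twists, with suitable signs, about the simple closed curves $z_l$, $\kappa$, and $z_l\kappa$.

For $0\le i\le d$, let $P_i$ be the subgroup generated by $z_{i+1},\dots,z_d$ and all the handles. Let $N$ be the normal subgroup generated by all $[z_i,g]$ with $g\in\pi_1(C^\circ)$. The next statement refers to the original basis.

\begin{prop}\label{alpha}
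The automorphism $\alpha=\alpha_{l,r}$ has the following properties.
\begin{enumerate}
\item It fixes every $y_i$ and every handle outside the support of $r$. In type \textup{(D)}, it also fixes $u$. Moreover, $\alpha(\delta_l)=\kappa^{-1}\delta_l$ with $\kappa\in P_0$.
\item It preserves $N$. Modulo $N$, it fixes $P_0$ pointwise and fixes $\delta_i$ for $i\ne l$.
\item In types \textup{(A)} and \textup{(B)}, it fixes $z_i$ and $\delta_i$ for $i\ne l$, it preserves $P_i$ for $i<l$, and $\kappa\in P_l$.
\item In type \textup{(A)}, $\kappa$ is conjugate to $c_H$, and $\alpha$ takes every handle commutator to a conjugate of itself.
\item In type \textup{(B)}, consider a homomorphism that kills the commutators of $H$, $H'$, and all handles between them. It kills $\kappa$ if and only if it kills $r$.
\end{enumerate}
\end{prop}

\begin{proof}
The moves change only handles in the support and pairs $(z_i,\delta_i)$ with $z_i$ occurring in $r$. A slide over $U$ does not change $u$. This gives (1). The moves preserve $P_0$, conjugate the $z_i$, and multiply the $\delta_i$ by elements of $P_0$. Since $z'$ is central modulo $N$, we obtain (2). In types (A) and (B), all moves take place inside $P_l$, which gives (3). In type (A), the handle is only carried, which gives (4). In (5), carrying $H'$ next to $H$ does not change its image. By~\eqref{slide}, the image of $\kappa$ is then conjugate to that of $[x^{-1},x']$.
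\end{proof}

\subsection{Left and right automorphisms}\label{leftright}
Let $\mathcal J$ and $\mathcal K$ be disjoint sets of handles. Carry those in $\mathcal K$ to the right end of $\pa$, and then those in $\mathcal J$ to the left end, keeping their order. We obtain $\pa=\pa_R\pa_L\pa_K$, where
\[
\pa_R=\Bigl(\prod_{H\in\mathcal J}c'_H\Bigr)y_d^{-1}\cdots y_1^{-1},\qquad
\pa_L=z_1\cdots z_d\prod_{H\notin\mathcal J\cup\mathcal K}c_H,\qquad
\pa_K=\prod_{H\in\mathcal K}c'_H,
\]
and primes indicate carried handles. The curve $\pa_R\pa_L$ splits $C$ into subsurfaces $Q$ and $K$. The group $\pi_1(Q)$ is generated by the original generators outside $\mathcal K$, so $Q$ does not depend on $\mathcal J$. The surface $K$ has genus $|\mathcal K|$ and contains the disc $C\setminus C^\circ$. The curves $\pa_L,\pa_R,z_1,\dots,z_d$ cut $Q$ into a pair of pants and two subsurfaces $Q_L$ and $Q_R$, adjacent to $\pa_L$ and $\pa_R$, respectively.

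For a relator supported outside $\mathcal J\cup\mathcal K$, perform its recipe within $\pa_L$. The resulting \emph{left automorphism} is supported in $Q_L$.

The word $\pa_R^{-1}$ has the same form as $\pa_L$, with $(y_i,\delta_i^{-1})$ in place of $(z_i,\delta_i)$. So a relator of type (A) or (B) supported in $\mathcal J$ also defines a \emph{right automorphism}, supported in $Q_R$. Proposition~\ref{alpha} applies to it with this substitution; in particular, it fixes every $z_i$. Parts (2), (4), and (5) remain true for the original handles, with $c_H^{-1}$ in place of $c_H$ in (4). Indeed, $y_i\equiv z_i$ modulo $N$, and the words that conjugate two handles of $\mathcal J$ differ by a product of commutators of handles lying between them.

\section{Towers of surface bundles}\label{towers}

In this section, we construct symplectic manifolds containing two disjoint symplectic surfaces, and we glue them in a chain.

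\subsection{A local model}

\begin{prop}\label{model}
Let $F$ be a closed oriented surface of positive genus and let $s\in\{0,1\}$. There are a compact connected oriented surface $K$ with one boundary component and smooth maps $f,f':K\to F$ of degree $s$, constant near $\pa K$, which agree at exactly one point $\xi_0$. In oriented complex coordinates centered at $\xi_0$ and at its image, $f(\xi)=-\bar\xi$ and $f'(\xi)=0$.
\end{prop}

\begin{proof}
Start with two maps of degree $s$ from a closed connected surface to $F$, viewed as one map to $F\times F$. If two circles in $F$ meet transversely once, their product meets the diagonal once and has degree zero over both factors. Taking connected sums with such tori, suitably oriented, makes the intersection number with the diagonal equal to $-1$. Here a transverse coincidence is counted with the sign of $\det d(f-f')$.

Make the map transverse to the diagonal. Two intersection points of opposite signs can be removed by deleting discs around them and inserting the normal circle bundle of the diagonal over an arc joining them. This preserves the orientation and the homology class. We end with a single negative point, which a local homotopy puts in the stated form. Finally, make both maps constant near another point and remove a small disc there.
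\end{proof}

We fix one such model for each genus of $F$ and each $s$.

\subsection{Blocks}
Let $C=Q\cup K$ be a marked surface, split as in Section~\ref{leftright}. Let $F$ be a closed oriented surface of genus $k\ge1$ with standard generators grouped into handles. Suppose that each generator $t$ is assigned a diffeomorphism $\rho(t)$ supported in the interior of $Q$, and that the two diffeomorphisms of each handle have disjoint supports. By Moser's theorem, we may assume that they preserve an area form $\omega_C$. They define a flat $C$-bundle $W\to F$ containing $K\times F$, on which $T\omega_C+\omega_F$ is symplectic for every $T>0$.

Suppose that $K$ is the surface of Proposition~\ref{model}, and place $\xi_0$ in $C\setminus C^\circ$. Extend the graphs of $f$ and $f'$ by copies of $Q$ in two fibers. This gives copies $\Gamma$ and $\Gamma'$ of $C$ in $W$, which are symplectic for large $T$. Let $C^+$ be the smoothing of $\Gamma'$ and $\{\xi_0\}\times F$. We regard $C^+=C\#F$ as a marked surface, with the handles of $F$ appended to~\eqref{word}. We call $(W,\Gamma,C^+)$ a \emph{block of genus $k$ and degree $s$}.

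\begin{prop}\label{block}
The symplectic surfaces $\Gamma$ and $C^+$ are disjoint, and
\[
\Gamma\cdot\Gamma=s(2-2k),\qquad C^+\cdot C^+=2+s(2-2k).
\]
\end{prop}

\begin{proof}
The surface $\Gamma$ meets $\Gamma'\cup(\{\xi_0\}\times F)$ only at the node. Near the node, $\xi\zeta=-|\xi|^2$ on $\Gamma$. The right-hand side of~\eqref{smooth} is non-negative, and it is positive at the origin. So $\Gamma$ misses $C^+$. The normal bundles of $\Gamma$ and $\Gamma'$ are pulled back from $TF$ by maps of degree $s$, and $\{\xi_0\}\times F$ has trivial normal bundle. The formulas follow.
\end{proof}

We also need a \emph{blown-up block}. Here $F$ is a torus, $K$ is a disc, and $f\ne f'$ are constant. Blow up the point where $\Gamma$ meets $\{\xi_0\}\times F$, replace these two surfaces by their proper transforms, and define $C^+$ as before. Then $\Gamma$ and $C^+$ are disjoint, with self-intersections $-1$ and $1$. The exceptional sphere meets each of them transversely once.

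\subsection{The tower}
Fix a large integer $h$ and an integer $\beta\in\{0,2,3,4\}$. A \emph{tower} has levels $1,\dots,\ell$. Level $1$ is a marked surface $C_1$ with $h$ handles. Level $j\ge2$ consists of a $C_{j-1}$-bundle $W_j$, possibly blown up, over a surface $F_j$ of genus $k_j$, together with the surface $C_j=C_{j-1}^+\subset W_j$. The levels are as follows.
\begin{itemize}
\item At level $2$, $k_2=h$ and $K$ is a disc. There is no $\Gamma$, and $C_2$ is the smoothing of a fiber and the section $\{\xi_0\}\times F_2$. It has self-intersection $2$.
\item Level $3$ is a block of genus $2$ and degree $1$.
\item Next come any number of \emph{stages}. A stage of size $k\in\{1,2,3,10\}$ is a block of genus $k$ and degree $0$, followed by a block of genus $2$ and degree $1$. The stages are arranged by non-increasing size.
\item The \emph{final levels} begin with a block of genus $1$ and degree $0$. If $\beta=0$, the tower ends here. Otherwise, we blow up a point of $C^+$ in this block and add $\beta-1$ blown-up blocks.
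\end{itemize}
By Proposition~\ref{block}, $C_{j-1}\subset W_{j-1}$ and $\Gamma_j\subset W_j$ have opposite self-intersections for all $j\ge3$. Summing along these pairs by Theorem~\ref{sum} gives a closed symplectic $4$-manifold $X$. The monodromies are specified in Section~\ref{choice} and the gluing maps in Section~\ref{loops}.

The handles of $F_j$ are said to have \emph{level} $j$. Let $g_j$ be the genus of $C_j$ and put $n_j=2g_j-d$. We call $n_\ell$ the \emph{rank} of the tower.

\section{Euler characteristic and monodromy}\label{monodromy}

In this section, we list the relators to be imposed and distribute them over the monodromy.

\subsection{Relators and slots}
Let $U=(u,v)$ be the first handle of level $2$, and let $H_0$ be a handle of level $1$, to be chosen later. Assume that $h\ge\nu$, and identify the generators of $A$ with the first generators of $\nu$ handles of level $1$. We attach relators to the levels as follows.
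\begin{itemize}
\item Level $1$ has all relators of types (A), (B), and (C) for its handles, except for the $m$ commutators of non-commuting generators of $A$. It also has all relators of type (D). The total is $\binom{n_1}2-m+d$.
\item Level $2$ has all relators of types (A) and (B) for its handles, except for $c_U$. The total is $\binom{2h}2-1$.
\item A non-final level $j\ge3$ has all $\binom{2k_j}2$ relators of types (A) and (B) for its handles. The final levels have none.
\end{itemize}
Relators of levels $1$ and $2$ are \emph{early}, and the others are \emph{late}. Relators of level $1$ and of type (A), (C), or (D) are \emph{critical}. We enlarge the support of each critical relator to include $U$.

In a handle of level at least $2$, call the first generator \emph{left} and the second \emph{right}. Give each of these generators, except for $v$, a set of $d$ \emph{slots}. Let $e_j$ be the number of relators minus the number of slots in levels $1,\dots,j$. We call $e_\ell$ the \emph{excess}.

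\begin{prop}\label{euler}
For a tower of rank $n$, we have $\chi(X)\equiv\beta\pmod 4$ and
\[
\chi(X)=\begin{cases}\chi_n-e_\ell&\text{if }\beta=0,\\ \chi_n-e_\ell+1&\text{if }\beta\ge2.\end{cases}
\]
\end{prop}

\begin{proof}
Adding the contributions of the bundles, sums, and blow-ups gives
\[
\chi(X)=4-4g_1+\sum_{j\ge2}4(g_{j-1}-1)k_j+\beta.
\]
This proves the congruence. We also have
\begin{align*}
\chi_{n_1}&=4-4g_1+\tbinom{n_1}2-m+2d-2,\\
\chi_{n_j}-\chi_{n_{j-1}}&=4(g_{j-1}-1)k_j+\tbinom{2k_j}2-2dk_j.
\end{align*}
There are $\max\{1,\beta\}$ final levels, so
\[
e_\ell=\tbinom{n_1}2-m+2d-1-\max\{1,\beta\}+\sum_{j\ge2}\Bigl(\tbinom{2k_j}2-2dk_j\Bigr).
\]
Hence $\chi(X)=\chi_n-e_\ell+1+\beta-\max\{1,\beta\}$.
\end{proof}

\begin{prop}\label{numbers}
Fix $h$. For all sufficiently large $n$, there is a tower of rank $n$ and excess zero with $\chi(X)=\chi_n+\varepsilon_n$. Its number $\lambda_1$ of stages of size $1$ tends to infinity with $n$.
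\end{prop}

\begin{proof}
Choose $d\equiv n\pmod2$. Take $\beta=0$ if $\varepsilon_n=0$. Otherwise, take $\beta\in\{2,3,4\}$ congruent to $\chi_n+1$ modulo $4$. Let $n'$ and $e'$ be the rank and excess of the tower with no stages. A stage of size $k$ adds
\[
w_k=\Bigl(2k+4,\ \tbinom{2k}2+6-2d(k+2)\Bigr)
\]
to the pair (rank, excess). We must write $(n-n',-e')$ as $\sum\lambda_kw_k$ with integers $\lambda_k\ge0$.

For $i\equiv d\pmod 2$, we have $\chi_{i+2}-\chi_i=2i-3\equiv5-2d\pmod4$. By Proposition~\ref{euler} and the choice of $\beta$,
\[
-e'\equiv\chi_n-\chi_{n'}\equiv\tfrac12(n-n')(5-2d)\pmod4.
\]
Since $w_2-w_1=(2,5-2d)$ and $w_1-2w_2+w_3=(0,4)$, there is a solution in integers.

The vectors $w_1=(6,7-6d)$ and $w_{10}=(24,196-24d)$ span a subgroup of finite index in $\Z^2$. So we can take $\lambda_2$ and $\lambda_3$ non-negative and bounded independently of $n$. The second coordinates of $w_1$ and $w_{10}$ have opposite signs, so $(1,0)$ is a positive combination of them. Thus $\lambda_1$ and $\lambda_{10}$ tend to infinity with $n$.
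\end{proof}

\begin{prop}\label{assign}
Let $h$ be sufficiently large in terms of $A$, and let $n$ be sufficiently large. For the tower of Proposition~\ref{numbers}, one can choose $H_0$ and a bijection from relators to slots with the following properties.
\begin{enumerate}
\item Each relator is placed at a level higher than those of the handles in its support.
\item A relator on the left generator of a handle and a relator on its right generator have disjoint supports.
\item The relators on $u$ have type \textup{(B)}, and their supports do not contain $H_0$.
\item Each critical relator is on a left generator. The other relators on that generator are early and non-critical, and their supports do not contain $U$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Late relators.} Declare the stages to be alternately left and right, and declare level $3$ to be left. For $j\ge3$, let $L_j$ and $R_j$ be the numbers of left and right relators of level at least $j$. Let $S_j=d\sum_{i>j}k_i$ be the number of slots on either side above level $j$. We claim that $L_j,R_j\le S_j$.

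If $j$ lies in a stage of size $1$ or is final, this holds because each remaining level has at most $6\le d$ relators and the last level has none. For any $j\ge3$, the stages have non-increasing numbers of relators, each at most $196$, so $|L_j-R_j|\le202$. The excess is zero and level $j$ has at most $190$ relators, so
\[
2S_j-L_j-R_j\ge e_j-190.
\]
It therefore suffices to have $e_j\ge392$ before the stages of size $1$. At the ends of successive stages, $e_j$ increases for size $10$ and decreases for the other sizes. In the middle of a stage, it is larger than at the end. Hence $e_j\ge\min\{e_3,(6d-7)\lambda_1\}$ in this range. Since $e_3=4h^2+O(h)$, the claim follows.

On each side, order the late relators by level, and order the slots by level and generator. Match the two lists starting from their ends. The claim gives (1) for late relators. The unused left slots above level $2$ form an initial segment of length $S_2-L_3\ge(e_2-202)/2=2h^2+O(h)$.

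\emph{Early relators.} There are $4h^2+O(h)$ early relators. Of these, $2h^2+O(h)$ have level $1$ and type (B), and $O(h)$ are critical. Each support meets only $O(h)$ other early supports. All implied constants are independent of $n$. We shall arrange that
\begin{equation}\label{disjoint}
\text{early relators on the same handle have pairwise disjoint supports.}
\end{equation}

First fill the $d(2h-1)$ slots of level $2$, one at a time, with relators of level $1$ and type (B), subject to~\eqref{disjoint}. Only $O(h)$ choices are excluded at each step. Choose $H_0$ outside the supports of the relators on $u$. Next place the critical relators on distinct left generators above level $2$ that carry no late relator. There are enough such generators.

Distribute the remaining relators over the remaining slots so that the number of pairs violating~\eqref{disjoint} is least. Suppose that there is such a pair. One of its members, say $r$, was placed in this last step. Among the $4h^2+O(h)$ relators $r'$ placed in this step, only $O(h)$ have a support meeting that of an early relator on the handle carrying $r$. Also, only $O(h)$ lie on a handle carrying an early relator whose support meets that of $r$. Exchanging $r$ with any other $r'$ lowers the number of violating pairs, a contradiction. So~\eqref{disjoint} holds.

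Properties (1) and (3) are now clear, and (4) follows from~\eqref{disjoint} because critical supports contain $U$. Finally, left late relators, right late relators, and early relators are supported in three disjoint sets of levels. Together with~\eqref{disjoint}, this gives (2).
\end{proof}

\subsection{The choice of monodromy}\label{choice}
At a level $j\ge3$, at most $20d$ relators are placed. Only finitely many models from Proposition~\ref{model} are used. So for large $h$, we can choose a set $\mathcal K_j$ of handles of level $2$, of the size required by the model, that avoids $U$ and the supports of these relators. For level $2$ and the blown-up blocks, take $\mathcal K_j=\emptyset$. This defines $C_{j-1}=Q_j\cup K_j$.

For a handle of $F_j$ other than $U$, let $\mathcal J$ be the union of the supports of the relators on its right generator. Let $t$ be one of its two generators. Number the relators on $t$ as $r_1,\dots,r_d$ so that $z_l$ does not occur in $r_l$. This is possible because at most one of them is critical. Define $\rho(t)$ as the composition of the $d$ automorphisms $\alpha_{l,r_l}$, taken left or right according to $t$. If $t$ carries a critical relator, its automorphism is applied last. Otherwise, those of type (A) are applied after those of type (B). The two monodromies of the handle are supported in $Q_L$ and $Q_R$, as required.

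For the handle $U$, we use left automorphisms with $\mathcal J=\emptyset$ and set
\begin{equation}\label{rhou}
\rho(u)=\tau\circ\alpha_{d,r_d}\circ\cdots\circ\alpha_{1,r_1},\qquad\rho(v)=\mathrm{id}.
\end{equation}

\section{The fundamental group}\label{pione}

In this section, we compute $\Pi=\pi_1(X)$ for the tower just constructed.

\subsection{Push-offs}\label{loops}
Let $M_j$ be the complement in $W_j$ of tubular neighborhoods of the surfaces used in the sums. Let $\mu_j\in\Pi$ be a meridian of $C_j$. A framing of the normal bundle over $C_j^\circ$ gives a push-off of $C_j^\circ$ into $M_j$. We choose the framings as follows.

At level $2$, push $C_1^\circ$ into a parallel fiber, and push the punctured surface $F_2^\circ$ into a parallel section. Push the arc joining them through the neck into the real quadrant $\xi,\zeta>0$, beyond the curve~\eqref{smooth}. There it can be contracted to the point where the parallel fiber and section meet. We use this point as the base point of $X$.

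At a level $j\ge3$, push the copies of $Q_j$ in $\Gamma_j$ and in $C_j$ into parallel fibers, and extend the framings arbitrarily. Choose the gluing map in Theorem~\ref{sum} to match the framings of $C_{j-1}$ and $\Gamma_j$. This is possible since $H^1(C_{j-1})\to H^1(C_{j-1}^\circ)$ is an isomorphism. Trivialize the bundle over a disc in $F_j$ containing $f(*)$ and $f'(*)$. Join the base points of the two push-offs by an arc in $\{*\}\times F_j$ that lies over this disc and avoids these two points.

We obtain homomorphisms $\theta_j:\pi_1(C_j^\circ)\to\Pi$ for $j\ge2$, and we let $\theta_1$ be the restriction of $\theta_2$. The $Q_j$-bundle over the complement of small discs around $f(*)$ and $f'(*)$ lies in $M_j$. So each generator $t$ of $F_j$ gives a loop $\bar t$ in $\{*\}\times F_j$ such that
\begin{equation}\label{conj}
\theta_j(g)=\theta_{j-1}(g),\qquad \bar t\,\theta_{j-1}(g)\,\bar t^{-1}=\theta_{j-1}(\rho(t)g)\qquad\text{for }g\in\pi_1(Q_j).
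\end{equation}
These formulas also hold at level $2$, with $\bar t=\theta_2(t)$.

Each $\mathcal K_j$ consists of handles of level $2$ other than $U$. By~\eqref{conj}, every generator outside such handles has the same image under all the $\theta_j$ defined on it. We denote this image by the same letter.

\subsection{The critical relations}

\begin{prop}\label{critical}
All critical relators are trivial in $\Pi$, and $\delta_1=\cdots=\delta_d=1$ in $\Pi$.
\end{prop}

\begin{proof}
By~\eqref{tau},~\eqref{rhou}, and~\eqref{conj}, we have $uy_iu^{-1}=D_i\delta_iy_iD_i^{-1}$ in $\Pi$. Descending induction on $i$ shows that every $\delta_i$ lies in the subgroup generated by $u,y_1,\dots,y_d$.

Let $r_l$ be a critical relator on a generator $t$. By Propositions~\ref{alpha}~(1) and~\ref{assign}~(4), $\rho(t)$ fixes $u$ and all $y_i$. So $\bar t$ commutes with $\delta_l$. The automorphism of $r_l$ is applied last, and the others fix $\delta_l$. Hence $\rho(t)\delta_l=\kappa^{-1}\delta_l$, and~\eqref{conj} gives $\kappa=1$ in $\Pi$. We now evaluate $\kappa$ in $\Pi$ for each type, using~\eqref{slide}.

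\emph{Type \textup{(A)}.} Here $\kappa$ is conjugate to $c_H$. Thus $c_H=1$ for all handles of level $1$.

\emph{Type \textup{(C)}.} Now $\kappa$ is conjugate to $[z_i,gxg^{-1}]$ with $g=z_{i+1}\cdots z_d$. Descending induction on $i$ gives $[z_i,x]=1$ for every generator $x$ of a handle of level $1$.

\emph{Type \textup{(D)}, the relator $[z_i,z_j]$.} Write $H_0=(a_0,b_0)$. These two elements commute with each other and with $z_1,\dots,z_d$. The first slide does not change the image of $z_j$. After the rotation, the first generator of the handle is $w=b_0a_0^{-1}z_j^{-1}$. So $\kappa$ is conjugate to $[z_i,gwg^{-1}]$ with $g=z_{i+1}\cdots z_j$. By induction on $j-i$, $g$ commutes with $w$. Hence $[z_i,z_j]=1$.

\emph{Type \textup{(D)}, the relator $[z_i,u]$.} By~\eqref{rhou}, $v$ centralizes the image of $\theta_1$ and $u$ normalizes it. So $c_U$ centralizes it. By Proposition~\ref{assign}~(3), $u$ commutes with $a_0$ and $b_0$. The first slide therefore does not change the image of $c_U$. After the rotation, the first generator of the handle is $w=b_0a_0^{-1}vuv^{-1}$. So $\kappa$ is conjugate to $[z_i,gwg^{-1}]$ with $g=z_{i+1}\cdots z_dc_U$. Since $z_i$ commutes with $g,a_0,b_0,v$, we get $[z_i,u]=1$.

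Finally, suppose that $\delta_{i+1}=\cdots=\delta_d=1$ in $\Pi$. By Proposition~\ref{alpha}~(3), the composition $\alpha_{d,r_d}\circ\cdots\circ\alpha_{1,r_1}$ in~\eqref{rhou} sends $z_i$ to $wz_iw^{-1}$ with $w\in P_i\subset\pi_1(C_1^\circ)$. By~\eqref{tau}, $\tau(w)=w$ in $\Pi$, and therefore
\[
z_i=uz_iu^{-1}=w\,\delta_iz_i\,w^{-1}.
\]
We have shown that $w$ commutes with $z_i$. Thus $\delta_i=1$, and descending induction completes the proof.
\end{proof}

\begin{prop}\label{meridians}
All the meridians $\mu_j$ are trivial in $\Pi$.
\end{prop}

\begin{proof}
The push-off of $\pa C_1^\circ$ bounds a disc in a fiber of $W_2$ that meets $C_2$ once. So $\mu_2^{\pm1}$ is conjugate to the word~\eqref{word} for $C_1$, which is trivial by Proposition~\ref{critical}.

Let $r_l=c_H$ be a late relator of type (A), placed on $t$. Then $t$ carries no critical relator, so the automorphisms of type (A) are applied last. By Proposition~\ref{alpha}~(3) and~(4), $\rho(t)\delta_l$ is the product of $\delta_l$ and a conjugate of $c_H^{\pm1}$. Since $\delta_l=1$ in $\Pi$,~\eqref{conj} gives $c_H=1$.

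We now use induction on $j$. Let $j\ge3$ be a non-final level. The product of its handle commutators is trivial in $\Pi$. This product does not depend on the framing, since a change of framing multiplies the generators by powers of a meridian commuting with them. So it is freely homotopic to $\{\xi\}\times\pa D$, where $\xi\ne\xi_0$ is close to $\xi_0$ and $D\subset F_j$ is a disc around $f(\xi_0)$. The disc $\{\xi\}\times D$ meets each of $\Gamma_j$ and $C_j$ transversely once. Hence $\mu_j$ is conjugate to $\mu_{j-1}^{\pm1}$.

Consider the first final level $j$. If $\beta=0$, then $C_j$ is not removed. Otherwise, $C_j$ meets once an exceptional sphere disjoint from $\Gamma_j$. In both cases, $\mu_j=1$. In a blown-up block, the exceptional sphere shows that $\mu_j$ is conjugate to $\mu_{j-1}^{\pm1}$.
\end{proof}

\subsection{The remaining relations}
Let $\psi_j:\pi_1(C_j^\circ)\to G_{n_j}$ be the quotient map that kills all $\delta_i$ and makes all pairs of generators commute, except for the $m$ non-commuting pairs in $A$. It factors through $\pi_1(C_j)$.

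\begin{thm}\label{group}
The group $\Pi$ is isomorphic to $G_n$, where $n$ is the rank of the tower.
\end{thm}

\begin{proof}
By Proposition~\ref{meridians}, $\pi_1(M_j)\to\Pi$ factors through $\pi_1(W_j)$. Let $\Pi_j$ be its image, and let $\Phi_j$ be the image of $\pi_1(\{*\}\times F_j)$. The group $\Phi_j$ is generated by the loops $\bar t$, and also by the images under $\theta_j$ of the generators of level $j$. For $j\ge3$ and a loop $g$ in $K_j\cap C_{j-1}^\circ$, we have
\begin{equation}\label{graphs}
\theta_{j-1}(g)=\hat g\,f_*(g),\qquad\theta_j(g)=\hat g\,f'_*(g),
\end{equation}
where $\hat g$ is the copy of $g$ in a fiber and $f_*(g),f'_*(g)\in\Phi_j$. It follows that $\Pi_j$ is the image of $\theta_j$, and that it is generated by the image of $\theta_{j-1}$ and $\Phi_j$. By van Kampen's theorem, $\Pi=\Pi_\ell$. So $\theta_\ell$ is onto, and $\Pi$ is generated by the image of $\theta_1$ and by $\Phi_2,\dots,\Phi_\ell$.

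\emph{The elements $z_i$ are central.} By Proposition~\ref{critical}, $z_i$ commutes with $u$ and with the image of $\theta_1$, and $y_i=z_i$ in $\Pi$. For $t\ne u$, the monodromy $\rho(t)$ fixes $y_i$ or $z_i$. So $z_i$ commutes with every $\bar t$.

\emph{The monodromy acts trivially.} Each $\theta_j$ now kills $N$ and the $\delta_i$. In particular, $\theta_1\circ\tau=\theta_1$. Let $t\ne v$ be a generator of level $j$. By Proposition~\ref{alpha}~(2), modulo $N$, the composition of its $d$ automorphisms fixes the $z_i$ and the handles, and multiplies each $\delta_l$ by the corresponding $\kappa^{\pm1}$. Taking $g=\delta_l$ in~\eqref{conj}, we conclude that
\begin{equation}\label{allkappa}
\theta_{j-1}(\kappa)=1\quad\text{for every relator placed at level }j.
\end{equation}
Consequently, $\theta_{j-1}\circ\rho(t)=\theta_{j-1}$ on $\pi_1(Q_j)$. The bundle is a product over $K_j$, so $\Phi_j$ commutes with the image of the whole fiber of $W_j$.

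\emph{The groups $\Phi_j$ are central for $j\ge3$.} For a final level, $F_j$ is a torus, so $\Phi_j$ is abelian. For the other levels, $\Phi_j$ is abelian by~\eqref{allkappa} and Proposition~\ref{alpha}~(4) and~(5). Thus $\Phi_j$ is central in $\Pi_j$. For $i>j$, the group $\Phi_i$ is central in $\Pi_i\supset\Phi_j$. Hence $\Phi_j$ is central in $\Pi$.

\emph{The map $\theta_\ell$ factors through $\psi_\ell$.} By~\eqref{conj} and~\eqref{graphs}, the maps $\theta_2,\dots,\theta_\ell$ agree on $\pi_1(C_2^\circ)$ modulo the center of $\Pi$. So they agree on commutators. By~\eqref{allkappa} and Proposition~\ref{alpha}~(4), they kill all early relators of type (A). They also kill $c_U$, by the surface relation of $F_2$. By Proposition~\ref{alpha}~(5), they then kill all early relators of type (B). We have also seen that $\Phi_2$ commutes with the image of $\theta_1$. So all defining relations of $G_n$ hold, and $\theta_\ell$ induces an epimorphism $G_n\to\Pi$.

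\emph{This epimorphism has a left inverse.} The map $\psi_{j-1}$ kills $N$, the $\delta_i$, and the element $\kappa$ of every relator placed at level $j$. For types (A) and (B), the last assertion follows from Proposition~\ref{alpha}~(4) and~(5). For types (C) and (D), the prepared handle maps into the subgroup generated by the center and one handle, and this subgroup is abelian. Thus $\psi_{j-1}$ is invariant under the monodromy, and we obtain a homomorphism
\[
\pi_1(W_j)\longrightarrow G_{n_{j-1}}\times H_1(F_j).
\]
Extended by constants over $Q_j$, the maps $f$ and $f'$ induce homomorphisms $f_*,f'_*:G_{n_{j-1}}\to H_1(F_j)$; we take $f'_*=0$ at level $2$. Compose the displayed homomorphism with the automorphism $(g,t)\mapsto(g,t-f'_*g)$ of its target $G_{n_j}$. The result restricts to $\psi_j$ on $C_j$. For $j\ge3$, it restricts on $\Gamma_j$ to $\psi_{j-1}$ followed by the homomorphism
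\[
G_{n_{j-1}}\to G_{n_j},\qquad g\mapsto(g,f_*g-f'_*g).
\]
Using these homomorphisms to map every $G_{n_j}$ to $G_n$, we get maps $\pi_1(M_j)\to G_n$ that agree on the common boundaries. By van Kampen's theorem, they define a map $\Pi\to G_n$ whose composition with $\theta_\ell$ is $\psi_\ell$. This is the required left inverse.
\end{proof}

\section{Minimal Euler characteristics}\label{final}

In this section, we state the main result and draw some consequences.

\begin{thm}\label{main}
Let $A$ be a right-angled Artin group with $\nu$ generators, and let $G=A\times\Z^{n-\nu}$. For all sufficiently large $n$,
\[
\qs(G)=\begin{cases}2-2b_1(G)+b_2(G)&\text{if this number is divisible by }4,\\ 3-2b_1(G)+b_2(G)&\text{otherwise.}\end{cases}
\]
This is also the least Euler characteristic of a closed almost complex $4$-manifold with fundamental group $G$.
\end{thm}

\begin{proof}
Choose $h$ large enough for Proposition~\ref{assign} and Section~\ref{choice}, for both values of $d$. For large $n$, Proposition~\ref{numbers} and Theorem~\ref{group} give a closed symplectic $4$-manifold with fundamental group $G_n$ and Euler characteristic $\chi_n+\varepsilon_n$. By Proposition~\ref{lower}, no almost complex manifold with this group has a smaller one.
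\end{proof}

\begin{cor}\label{abelian}
For all sufficiently large $n$, we have $\qs(\Z^n)=(n-1)(n-4)/2$ if $n\equiv1,4\pmod8$, and $\qs(\Z^n)=(n-2)(n-3)/2$ otherwise.
\end{cor}

\begin{proof}
Take $A$ trivial. Then $\chi_n=(n-1)(n-4)/2$, which is divisible by $4$ exactly when $n\equiv1,4\pmod 8$.
\end{proof}

\begin{remark}
Comparing with the formula of~\cite{KL}, we find that for large $n$, $\qs(\Z^n)=q(\Z^n)+1$ if $n\equiv0,5\pmod8$, and $\qs(\Z^n)=q(\Z^n)$ otherwise.
\end{remark}

In~\cite{BK2}, Baldridge and Kirk ask about gaps between the smallest smooth, symplectic, and complex examples with a given group. For free abelian groups, the last two can also differ.

\begin{cor}
For all sufficiently large $g\equiv6,10,14\pmod{16}$, the least Euler characteristic of a compact complex surface with fundamental group $\Z^{2g}$ is $\qs(\Z^{2g})+1$.
\end{cor}

\begin{proof}
By Corollary~\ref{abelian}, $\qs(\Z^{2g})=\chi_{2g}$, and the symmetric square of a curve of genus $g$ attains $\chi_{2g}+1$. Suppose that a complex surface $S$ attains $\chi_{2g}$. Its first Betti number is even, so it is K\"ahler; see~\cite{BHPV}. By the proof of Proposition~\ref{lower}, $H^2(S)=\Lambda^2H^1(S)$ and the intersection form is even. Hence $h^{2,0}=\binom g2$, $h^{1,1}=g^2$, and
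\[
\sigma(S)=2+2h^{2,0}-h^{1,1}=2-g.
\]
As $H_1(S)$ is torsion-free, $S$ is spin. Rokhlin's theorem gives $g\equiv2\pmod{16}$, a contradiction.
\end{proof}

The counting in Section~\ref{monodromy} requires many handles, so our method says nothing about small ranks.

\begin{question}
Does the formula of Corollary~\ref{abelian} hold for all $n\ge6$?
\end{question}

\end{document}
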